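\documentclass[pra,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Quantum effective action for Josephson junctions in an arbitrary linear environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quantum corrections to the Josephson frequency in the only-phase
model of junctions coupled to an arbitrary linear environment. For any number
of junctions, and for temperatures up to half the plasma frequency, we prove
that the exact real-time response is that of a linear circuit with one-loop
Josephson energies. The error bound is explicit and does not grow with the size
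of the circuit. It is of second order, apart from a thermal term for junctions
in superconducting loops, and for a damped junction it is uniform in time.
For one junction at zero temperature we then prove that the loop expansion of
the two-point vertex of the quantum effective action is asymptotic to all
orders at complex frequencies, with constants independent of the environment.
We give the two-loop term and show that it also governs the real-time response.
The full cosine potential is kept throughout, so phase slips are included.
\end{abstract}

\maketitle

\section{Introduction}

The phase difference across a weak link between condensates oscillates at the
Josephson frequency, and its zero-point motion lowers that frequency.
Furutani, Tempere, and Salasnich computed the shift for an isolated junction
from the one-loop quantum effective action \cite{fts}. Real junctions are also
coupled to other modes: phonons in an elongated Bose gas \cite{polo}, and
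resistors, resonators, or further junctions in a superconducting circuit
\cite{cl,nigg}. The one-loop calculation has been refined \cite{vss,hss} and
recently extended to Ohmic damping and finite temperature \cite{vbs}. None of
these works bounds the neglected terms. This is a real issue when the
environment is gapless, since the loop expansion sees only one minimum of the
cosine, while tunneling between minima can make the junction insulating at zero
frequency \cite{schmid}.

In this paper, we control these terms for every linear environment. We first
bound the fluctuations of the phase without expanding the cosine. An exact sum
rule then gives the one-loop correction for an arbitrary network, with an
explicit error, in Eqs.~\eqref{coh}--\eqref{real}. Next, for one junction at
zero temperature, we prove the loop expansion of the two-point vertex to all
orders, Eq.~\eqref{all}. Finally, we obtain the two-loop response in real time,
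Eq.~\eqref{real2}.

\section{Only-phase model with a linear environment}

We set $\hbar=k_B=1$. In the Josephson regime, $N$ bosons with on-site
interaction $U$ and tunneling energy $J$ have the only-phase Lagrangian
$M\dot\phi^2/2+E_J\cos\phi$, with $M=1/(2U)$ and $E_J=JN/2$. The result of
Ref.~\cite{fts} is
\begin{equation}
\tilde\Omega=\Omega\sqrt{1-\frac g2},\quad
\Omega=\sqrt{NUJ},\quad g=\sqrt{\frac{U}{JN}}.
\label{source}
\end{equation}

We consider $L$ such junctions embedded in a linear circuit,
\begin{equation}
H=\frac{p^2}{2}+\frac{x^T\sA x}{2}+\sum_{a=1}^L E_a(1-\cos\phi_a).
\label{H}
\end{equation}
Here $x\in\mathbb R^d$, $\phi_a=b_a\cdot x$ with $b_a\ne0$, $E_a>0$, and $\sA$
is any real positive-definite matrix. The capacitance matrix has been absorbed
into $x$. There is no bias current or external flux. No constant below depends
on $d$, $L$, or $\sA$. Hence every estimate passes to limits of such circuits
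along which the correlation functions converge. We understand continuous baths,
such as the Caldeira--Leggett resistor \cite{cl}, and the isolated junction
($\sA\to0$) in this sense.

Let $\sB$ be the matrix with rows $\sqrt{E_a}\,b_a^T$. In terms of its operator
norm we define
\begin{equation}
\Omega=\|\sB\|,\qquad g=\frac{\Omega}{2\min_aE_a}.
\end{equation}
Thus $\Omega$ is the highest plasma frequency of the junctions and capacitors
alone, and $|b_a|^2\le\Omega^2/E_a$. For one junction these definitions agree
with Eq.~\eqref{source}.

Brackets denote the Gibbs average at temperature $T=1/\beta\le\Omega/2$, and
$T=0$ is the limit at fixed circuit. The exact response matrix and its Laplace
transform are
\begin{align}
\chi_{ab}(t)&=i\sqrt{E_aE_b}\,\av{[\phi_a(t),\phi_b(0)]},\\
\hat\chi(\omega)&=\int_0^\infty e^{-\omega t}\chi(t)\,dt,
\qquad \operatorname{Re}\omega>0 .
\end{align}
Real $\omega$ is a Euclidean frequency. Physical frequencies lie on the
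imaginary axis.

\section{Linearized dynamics}

Replace each $E_a(1-\cos\phi_a)$ by $\kappa_aE_a\phi_a^2/2$, where
$\kappa=\operatorname{diag}(\kappa_a)>0$. The resulting linear circuit has
stiffness $\sD_\kappa=\sA+\sB^T\kappa\sB$ and response
\begin{equation}
\chi_\kappa(t)=\sB\,\frac{\sin(\sD_\kappa^{1/2}t)}{\sD_\kappa^{1/2}}\,\sB^T,
\quad
\hat\chi_\kappa=\sB(\omega^2+\sD_\kappa)^{-1}\sB^T .
\end{equation}
Since $\sD_\kappa\ge\sB^T\kappa\sB$, for real $\omega$ we have
\begin{equation}
0\le\kappa^{1/2}\hat\chi_\kappa\kappa^{1/2}\le1,\quad
\|\chi_\kappa\|\le\frac{\Omega}{\sqrt{\kappa_{\min}}},\quad
\|\dot\chi_\kappa\|\le\Omega^2 .
\label{lin}
\end{equation}
The variance of $\phi_a$ in this circuit is the Matsubara sum
\begin{equation}
v_a(\kappa)=\frac{T}{E_a}\sum_{\omega\in2\pi T\mathbb Z}
\hat\chi_{\kappa,aa}(\omega).
\end{equation}

Mean-field theory is the case $\kappa=1$, which we label by h, and we write
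$v_a=v_a(1)$. From $\hat\chi_{\rm h}\le\Omega^2/(\omega^2+\Omega^2)$ we get
\begin{equation}
v_a\le g\coth(\Omega/2T)<1.32\,g .
\label{vbound}
\end{equation}
We also need $\lambda_a=1-\hat\chi_{{\rm h},aa}(0)\in[0,1]$. This is the
fraction of a static current, injected across junction $a$, that bypasses the
junction. It vanishes in limits where the junction belongs to no
superconducting loop.

\section{Fluctuations of the phase}

\subsection{Diamagnetic inequality}

Let $\av{\cdot}_{\rm f}$ be the Gaussian measure on $\beta$-periodic
imaginary-time paths for $H$ with all $E_a=0$. For bounded real functions
$\theta_a(\tau)$ define
\begin{equation}
Z[\theta]=\Big\langle\exp\sum_aE_a\int_0^\beta
\cos(\phi_a+\theta_a)\,d\tau\Big\rangle_{\rm f}.
\end{equation}
Expand the exponential and write each cosine as a sum of two plane waves. The
series converges absolutely. Each term is a Gaussian characteristic function,
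which is positive, times a phase that equals one at $\theta=0$. Therefore
\begin{equation}
Z[\theta]\le Z[0].
\label{dia}
\end{equation}
This inequality and its next two consequences are standard \cite{fp,mmp}.
Expanding it to second order in a constant $\theta_a$ gives
\begin{equation}
E_a\int_0^\beta\av{\sin\phi_a(\tau)\sin\phi_a(0)}\,d\tau\le\av{\cos\phi_a}.
\label{stat}
\end{equation}
If $\xi$ is a real linear combination of values of the path, completing the
square shifts the cosines, so that
\begin{equation}
\av{e^{\xi}}\le e^{\av{\xi^2}_{\rm f}/2}.
\label{dom}
\end{equation}

\subsection{Probability of a large phase}

Let $\bar\phi_a\in(-\pi,\pi]$ be $\phi_a$ modulo $2\pi$. Fix $0<r\le\pi$ and set
\begin{equation}
\sigma=\sin\tfrac r2,\quad Y=\sin(\phi_a-\tfrac r2),\quad h=2E_a\sigma .
\end{equation}
Then $H'=H-hY$ is $H$ with $\cos\phi_a$ replaced by $\cos(\phi_a-r)$. By
Eq.~\eqref{dia}, its eigenvalues $\epsilon_1\le\epsilon_2\le\cdots$ satisfy
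$\sum_je^{-\beta\epsilon_j}\le Z=\operatorname{Tr}e^{-\beta H}$.

We use exponential weights \cite{davies}. The operator $W(t)=e^{htY}e^{-tH}$
obeys $\dot W=-(e^{htY}He^{-htY}-hY)W$. The Hermitian part of the bracket is
\begin{equation}
H'-\frac{h^2t^2}{2}|\nabla Y|^2\ge H'-\frac{h^2t^2\Omega^2}{2E_a}.
\end{equation}
The norm of the $k$th antisymmetric tensor power of $W$ is the product of the
$k$ largest singular values $s_j$ of $W$. Gronwall's inequality on that tensor
power gives, at $t=1/\Omega$,
\begin{equation}
\prod_{j\le k}s_j\le\prod_{j\le k}
\exp\Big(-\frac{\epsilon_j}{\Omega}+\frac{h^2}{6E_a\Omega}\Big).
\end{equation}
Such product inequalities for all $k$ imply the corresponding inequality for
sums of any positive power \cite{simon}. The Schatten norm of index
$\beta\Omega\ge2$ therefore satisfies
$\|W\|_{\beta\Omega}^2\le e^{h^2/(3E_a\Omega)}Z^{2/(\beta\Omega)}$.
By H\"older's inequality for traces,
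\begin{equation}
\av{e^{2hY/\Omega}}
=\frac{\operatorname{Tr}[e^{-(\beta-2/\Omega)H}W^\dagger W]}{Z}
\le e^{h^2/(3E_a\Omega)} .
\end{equation}

If $\bar\phi_a\ge r$, then $Y\ge\sigma$. Markov's inequality thus gives
$\PP(\bar\phi_a\ge r)\le e^{-8E_a\sigma^2/(3\Omega)}\le e^{-4\sigma^2/(3g)}$.
Put $w_a=1-\cos\phi_a$. Using the symmetry $x\to-x$ and $2\sigma^2=1-\cos r$,
we find
\begin{equation}
\PP(w_a\ge y)\le2e^{-2y/(3g)},\qquad \av{w_a^2}\le9g^2 .
\label{tail}
\end{equation}
The second bound follows by integrating the first.

\section{Quantum correction to the Josephson frequency}

\subsection{Exact equation for the response}

We use Mori's projection \cite{mori} with the Duhamel product \cite{dls}
\begin{equation}
(X,X')=\int_0^\beta\av{e^{\tau H}X^\dagger e^{-\tau H}X'}\,d\tau .
\end{equation}
The Liouvillian $\cL=[H,\cdot\,]$ is self-adjoint for this product, and
$(X,\cL X')=\av{[X^\dagger,X']}$. For real functions $F,F'$ of $x$, it follows
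that
\begin{equation}
(\dot F,\dot F')=\av{[F,[H,F']]}=\av{\nabla F\cdot\nabla F'} .
\label{fsum}
\end{equation}
All operators used below have finite norm, because the Gibbs state has finite
moments of $x$ and $p$.

We regard a row of $n$ operators as a linear map from $\mathbb C^n$ into this
Hilbert space, and denote its adjoint by a star. Then $p^*p=1$. The row
$\cV=p\sB^T$ has entries $\sqrt{E_a}\,\dot\phi_a$, and
$\dot\chi(t)=\cV^*\cos(\cL t)\cV$. Hence $\hat\chi=\cV^*\cR\cV$, with
$\cR=(\omega^2+\cL^2)^{-1}$.

For any trial $\kappa$, define
\begin{equation}
Q_a=\sqrt{E_a}\,\frac{d}{dt}(\sin\phi_a-\kappa_a\phi_a)
\end{equation}
and $\Delta=\operatorname{diag}(\av{\cos\phi_a}-\kappa_a)$. The Heisenberg
equation for $p$, differentiated once, and Eq.~\eqref{fsum} give
\begin{gather}
\cL^2p=p\sD_\kappa+Q\sB,\qquad p^*Q=\sB^T\Delta,\label{eom}\\
(Q^*Q)_{ab}=(\sB\sB^T)_{ab}\av{(\cos\phi_a-\kappa_a)(\cos\phi_b-\kappa_b)}.
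\label{sum}
\end{gather}
The right side of Eq.~\eqref{sum} is the entrywise product of two positive
matrices. Schur's inequality bounds its norm by the norm of one factor times
the largest diagonal entry of the other:
\begin{equation}
\|Q^*Q\|\le\Omega^2\max_a\av{(\cos\phi_a-\kappa_a)^2}.
\label{schur}
\end{equation}
This step is what removes the dependence on the size of the circuit.

From Eq.~\eqref{eom},
\begin{equation}
\cR\cV=p(\omega^2+\sD_\kappa)^{-1}\sB^T-\cR Q\hat\chi_\kappa .
\label{res}
\end{equation}
Using this relation and its adjoint, we obtain the exact identity
\begin{equation}
\hat\chi=\hat\chi_\kappa+\hat\chi_\kappa(\hat\Theta-\Delta)\hat\chi_\kappa,
\qquad \hat\Theta=Q^*\cR Q .
\label{exact}
\end{equation}
In time, $\hat\Theta$ corresponds to $\Theta(t)=Q^*\cL^{-1}\sin(\cL t)Q$, so
$\|\dot\Theta\|\le\|Q^*Q\|$. Products become convolutions, and
\begin{equation}
\dot\chi-\dot\chi_\kappa
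=-\dot\chi_\kappa*\Delta\chi_\kappa+\chi_\kappa*\dot\Theta*\chi_\kappa .
\label{conv}
\end{equation}

\subsection{Coherence factor}

The same identity determines $\av{\cos\phi_a}$. Assume $g\le1/30$ and choose
$\kappa_a=\av{\cos\phi_a}$. Then $\Delta=0$, and Eqs.~\eqref{tail} and
\eqref{schur} give $\kappa_a\ge1-3g\ge0.9$ and $\|Q^*Q\|\le9g^2\Omega^2$.

Let $\sS(\omega)$ be the Matsubara correlation matrix of
$\sqrt{E_a}\sin\phi_a$. For $\omega\ne0$ it equals
$(Q+\cV\kappa)^*\cR(Q+\cV\kappa)$. Equations~\eqref{res} and \eqref{exact} turn
this into
\begin{equation}
\sS=\kappa\hat\chi_\kappa\kappa
+(1-\kappa\hat\chi_\kappa)\hat\Theta(1-\hat\chi_\kappa\kappa).
\end{equation}
Hence $\rho_a=\sS_{aa}-\kappa_a^2\hat\chi_{\kappa,aa}$ is nonnegative. It is
also nonnegative at $\omega=0$, because $\sS_{aa}(\omega)\le\sS_{aa}(0)$ and we
may let $\omega\to0$.

Equation~\eqref{stat} says that $\sS_{aa}(0)\le\kappa_a$, so $\rho_a\le1$.
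Equation~\eqref{lin} gives $\|1-\hat\chi_\kappa\kappa\|^2\le1/\kappa_{\min}$, so
$\rho_a(\omega)\le10g^2\Omega^2/\omega^2$. Therefore
\begin{equation}
\begin{aligned}
\frac{T}{E_a}\sum_{\omega\ne0}\rho_a
&\le\frac{1}{\pi E_a}\int_0^\infty
\min\Big(1,\frac{10g^2\Omega^2}{\omega^2}\Big)d\omega\\
&\le\frac{4\sqrt{10}}{\pi}g^2<4.04\,g^2 .
\end{aligned}
\end{equation}
For the zero mode write $\hat\chi_{{\rm h},aa}(0)=1/(1+k)$ with $k\ge0$. Raising
every $\kappa_b$ with $b\ne a$ to one can only lower $\hat\chi_{\kappa,aa}(0)$,
and a rank-one update then gives $\hat\chi_{\kappa,aa}(0)\ge1/(\kappa_a+k)$.
Thus $\rho_a(0)\le\kappa_ak/(\kappa_a+k)\le\lambda_a$. Summing over all
frequencies,
\begin{equation}
0\le\av{\sin^2\phi_a}-\kappa_a^2v_a(\kappa)\le4.04\,g^2+\frac{\lambda_aT}{E_a}.
\end{equation}

Since $\kappa_{\min}\sD_{\rm h}\le\sD_\kappa\le\sD_{\rm h}$, we have
$v_a\le v_a(\kappa)\le v_a/\kappa_{\min}$, and so
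\begin{equation}
(1-6g)v_a\le\kappa_a^2v_a(\kappa)\le(1+\tfrac{10}{3}g)v_a .
\end{equation}
Insert these bounds into the identity $2w_a=\sin^2\phi_a+w_a^2$, and use
Eqs.~\eqref{vbound} and \eqref{tail}. The quantity $\av{w_a}-v_a/2$ is then at
least $-3.96g^2$ and at most $(2.2+2.02+4.5)g^2+\lambda_aT/(2E_a)$.

\subsection{Corrected frequencies and real-time response}

Define the one-loop circuit by $\tilde\kappa_a=1-v_a/2$, and put
$\tilde\chi=\chi_{\tilde\kappa}$. We can now state the first result.

\emph{For every circuit \eqref{H} with $g\le1/30$ and $T\le\Omega/2$,}
\begin{equation}
\big|\av{\cos\phi_a}-\tilde\kappa_a\big|\le\varepsilon,
\qquad \varepsilon=9g^2+\max_b\frac{\lambda_bT}{2E_b}.
\label{coh}
\end{equation}
\emph{If $e$ is a normalized mean-field mode of frequency $\Omega_e$, the exact
absorption spectrum of $e\cdot x$ has a mean square frequency that satisfies}
\begin{equation}
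\Big|\overline{\Omega_e^2}-\Omega_e^2+\frac12\sum_av_a(\sB e)_a^2\Big|
\le\varepsilon\,\Omega_e^2 .
\label{freq}
\end{equation}
\emph{For all $t\ge0$, with $I(t)=\int_0^t\|\tilde\chi(t')\|dt'$,}
\begin{equation}
\|\dot\chi(t)-\dot{\tilde\chi}(t)\|
\le\Omega^2\big[\varepsilon I(t)+10g^2I(t)^2\big].
\label{real}
\end{equation}

Equation~\eqref{coh} was proved above. The normalized absorption spectrum is
the spectral measure of $|\cL|$ in the unit vector $pe$. By Eq.~\eqref{eom}, its
second moment is $e^T\sD_\kappa e$ with $\kappa_a=\av{\cos\phi_a}$. Since
$|\sB e|^2\le\Omega_e^2$, Eq.~\eqref{freq} follows. For Eq.~\eqref{real}, take
$\kappa=\tilde\kappa$ in Eq.~\eqref{conv}. Then $\|\Delta\|\le\varepsilon$, and
$\av{(w_a-v_a/2)^2}\le9g^2+v_a^2/4\le10g^2$ in Eq.~\eqref{schur}.

Note that $\varepsilon=9g^2$ at $T=0$, and also at $T>0$ if there are no
superconducting loops. The size of $\dot\chi$ is $\Omega^2$, and
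$I(t)\le1.02\,\Omega t$. The relative error is then of order $(g\Omega t)^2$,
whereas a frequency shift of order $g\Omega$ has an effect of order
$g\Omega t$.

For an isolated junction at $T=0$ we have $v=g$, and Eq.~\eqref{freq} is the
square of Eq.~\eqref{source} with a remainder of at most $9g^2\Omega^2$. The
parameters quoted in Ref.~\cite{fts} give $g\simeq1.2\times10^{-3}$ for a
superconducting junction and $g\simeq6\times10^{-3}$ for an atomic one. The
remainder is then at most about $2\%$ and $11\%$ of the correction.

For an underdamped junction with Ohmic friction $\gamma$,
\begin{equation}
\tilde\chi=\frac{\Omega^2}{\tilde\Omega}e^{-\gamma t/2}\sin\tilde\Omega t,
\quad
\tilde\Omega^2=\Omega^2\Big(1-\frac v2\Big)-\frac{\gamma^2}{4}.
\end{equation}
At $T=0$, with $\zeta=\gamma/(2\Omega)$,
\begin{equation}
v=\frac{2g}{\pi}\frac{\arccos\zeta}{\sqrt{1-\zeta^2}},\qquad
I(\infty)=\frac{\coth(\pi\gamma/4\tilde\Omega)}{1-v/2}.
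\label{ohm}
\end{equation}
Since $I(\infty)$ is finite, Eq.~\eqref{real} bounds the error by $O(g^2)$
uniformly for all times.

\section{Quantum effective action to all orders}

We now take one junction, $E_1=E_J$, at $T=0$. The whole environment, including
the capacitance, enters through
\begin{equation}
1/K(\omega)=b^T(\omega^2+\sA)^{-1}b .
\end{equation}
For example, $K=M(\omega^2+\gamma\omega)$ for Ohmic friction. The two-point
vertex of the quantum effective action, that is, its Hessian at $\phi=0$, is
\begin{equation}
\Gamma^{(2)}(\omega)=E_J/\hat\chi(\omega)=K(\omega)+\Pi(\omega),
\end{equation}
which defines the exact junction kernel $\Pi$.

The mean-field propagator $G(\tau)$ has Fourier transform
$\hat G=1/(K+E_J)$. It is a positive combination of functions
$e^{-\epsilon|\tau|}$, so
\begin{equation}
\|G\|_\infty=G(0)=v,\qquad E_J\|G\|_1\le1 .
\end{equation}
Our small parameter will be $v\le g$. It can be small even when $g$ is large,
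as for a strongly damped junction with a small capacitance.

We choose the unit of frequency so that $2\pi E_Jv=1$. The constants $c,C$ and
those implied by $O(\cdot)$ may depend on the orders and angles fixed below,
but never on the circuit. Path-integral identities are derived at finite
$\beta$ and then carried to $\beta=\infty$ at fixed circuit, where the ground
state is unique and gapped.

\subsection{Size of the diagrams}

Consider a Feynman diagram with propagator $G$ and interaction
$E_J(1-\cos\phi-\phi^2/2)$, without vacuum parts. Suppose it has $V$ internal
vertices and $V+j$ lines. Choose a spanning forest rooted at the external
points. Bounding its $V$ lines in $L^1$ and the others in $L^\infty$ shows that
the diagram is $O(v^j)$. We call $j$ its order.

In the same way, the sum $\Pi_j(\omega)$ of the one-particle-irreducible
$j$-loop contributions to $\Pi$ is $O(E_Jv^j)$, with $\Pi_0=E_J$.

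Now rescale all times in a diagram by $z$. For $\operatorname{Re}z>0$ we have
$|G(z|\tau|)|\le G(|\tau|\operatorname{Re}z)$. The diagrams therefore continue
analytically to $\operatorname{Re}\tau>0$, and the $\Pi_j$ to
$\operatorname{Re}\omega>0$. The same bounds hold in every closed subsector.

\subsection{Fluctuations on the scale $v$}

For $\omega>0$, $K$ increases and $K/\omega^2$ decreases. Since
$v=\pi^{-1}\int_0^\infty\hat G\,d\omega\ge\hat G(1)/\pi$, our units give
$K(1)\ge E_J$. Consequently,
\begin{equation}
\frac1K\le\frac{1}{E_J\omega^2}\ \ (\omega\le1),\quad
\frac1K\le\min\Big(2\hat G,\frac{1}{E_J}\Big)\ \ (\omega\ge1).
\label{Kb}
\end{equation}
Put $\xi_\tau=\phi(\tau)-\phi(0)$. For $|\tau|\le1$,
\begin{equation}
\av{\xi_\tau^2}_{\rm f}
=\frac2\pi\int_0^\infty\frac{1-\cos\omega\tau}{K}\,d\omega\le2v+8v .
\end{equation}
By Eq.~\eqref{dom} and Jensen's inequality, each of $|\xi_\tau|$ and
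$\int_0^1|\xi_\tau|d\tau$ exceeds $y$ with probability at most
$2e^{-y^2/(20v)}$.

Next take $\theta=-r$ on $[0,1]$, and zero elsewhere, in Eq.~\eqref{dia}. With
$\sigma=\sin(r/2)$ this reads
\begin{equation}
\Big\langle\exp\Big[2E_J\sigma\int_0^1\sin(\phi-\tfrac r2)\,d\tau\Big]
\Big\rangle\le1 .
\end{equation}
If $\bar\phi(0)\ge r$ and $\int_0^1|\xi_\tau|d\tau\le\sigma/2$, the exponent is
at least $\sigma^2/(2\pi v)$. Since $\sigma\ge r/\pi$, we conclude that
\begin{equation}
\PP(|\bar\phi|\ge r)\le6e^{-r^2/(800v)} .
\label{tailv}
\end{equation}

\subsection{Schwinger--Dyson equations with phase slips}

We adapt the integration-by-parts method of Ref.~\cite{bflls}. Fix a smooth,
odd, $2\pi$-periodic function $u=u(\phi)$ with $|u|\le|\bar\phi|$, and with
$u=\bar\phi$ for $|\bar\phi|\le1$. By Eq.~\eqref{tailv},
$\av{|u|^n}=O(v^{n/2})$ for each $n$. Outside an event of probability
$O(e^{-c/v})$, we have $u'=1$ and $\sin\phi=\sin u$. The variable $\nu=\phi-u$
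records the phase slips.

Let $k=E_JG$ and $X=\phi-k*(\phi-\sin\phi)$, where convolutions are now over
imaginary time. For $F=\prod_iu(\tau_i)$, Gaussian integration by parts with
covariance $G$ gives
\begin{equation}
\av{X(\tau)F}=\sum_iG(\tau-\tau_i)
\Big\langle\frac{\partial F}{\partial\phi(\tau_i)}\Big\rangle .
\label{ibp}
\end{equation}
This equation does not close on $u$, because $k$ can have an arbitrarily long
range and then sees distant phase slips. We remove them with a filter.

Fix an integer $q$. Let $f$ be the centered box kernel of unit integral and
length $\ell=v^{-2q}$. Writing $1$ for the identity kernel, define
\begin{equation}
\tilde G=G+f*(1-k)/E_J .
\end{equation}
Then $E_J\|\tilde G\|_1\le3$ and $\|\tilde G-G\|_\infty\le4\pi v^{2q+1}$.
Substituting $\phi=u+\nu$ in $X$ gives the identity
\begin{align}
u&=(1-f)*X+E_J\tilde G*(u-\sin\phi)+\eta,\label{split}\\
\eta&=f*\sin\phi-(1-k)*(1-f)*\nu .
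\end{align}

Both terms of $\eta$ are small. The function
$s(\tau)=\av{\sin\phi(\tau)\sin\phi(0)}$ is nonnegative, so Eq.~\eqref{stat}
gives
\begin{equation}
\av{(f*\sin\phi)^2}\le\frac{1}{E_J\ell}=2\pi v^{2q+1}.
\end{equation}
For the second term let $|\tau|\le1$. If $|\bar\phi(0)|$, $|\bar\phi(\tau)|$, and
$|\xi_\tau|$ are all at most one, then $\nu(\tau)-\nu(0)$ is a multiple of $2\pi$
of modulus at most three, and hence zero. In every case its modulus is at most
$|\xi_\tau|+2\pi$. Its root mean square is therefore $O(e^{-c/v})$. By
stationarity and the triangle inequality, that of $(1-f)*\nu$ is
$O(\ell e^{-c/v})$. As $\|k\|_1\le1$, we obtain $\av{\eta^2}^{1/2}=O(v^q)$.

Multiply Eq.~\eqref{split} by the bounded variable $F$ and use
Eq.~\eqref{ibp}. The kernel $(1-f)*G$ differs from $\tilde G$ by
$f/E_J=O(v^{2q+1})$. Uniformly in all times, we get
\begin{multline}
\av{u(\tau)F}=\sum_i\tilde G(\tau-\tau_i)
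\Big\langle\prod_{i'\ne i}u(\tau_{i'})\Big\rangle\\
+E_J\int\tilde G(\tau-\tau')\av{(u-\sin u)(\tau')F}\,d\tau'+O(v^q).
\label{sd}
\end{multline}

Expand $u-\sin u$ with a Taylor remainder of size $O(v^q)$, and apply
Eq.~\eqref{sd} repeatedly. A term with $n$ factors $u$ that has undergone $j$
contractions (the first term on the right) is $O(v^{j+n/2})$. A contraction
keeps $j+n/2$ fixed and lowers $n$. A vertex (the second term) raises $j+n/2$
by at least one. After a bounded number of steps, each term either contains no
$u$ or is $O(v^q)$. The formal perturbation series with propagator $\tilde G$
obeys the same recursion with no error. The surviving terms are thus its
diagrams of order less than $q$.

It remains to replace $\tilde G$ by $G$, which we do one line at a time. All
internal vertices have even degree, so cutting one line cannot separate a set
of them from the external points. The spanning forest can therefore avoid the
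line that carries $\tilde G-G$. That line is bounded in $L^\infty$, and the
change is $O(v^q)$.

Finally, $\cos\phi$ and $\sin\phi$ equal Taylor polynomials in $u$ up to errors
of arbitrarily high order. We have proved that, for every $q$,
\begin{equation}
\begin{aligned}
\av{\cos\phi}&=\sum_{j<q}c_j+O(v^q),\\
s(\tau)&=\sum_{j<q}s_j(\tau)+O(v^q),
\end{aligned}
\label{eucl}
\end{equation}
uniformly in real $\tau$. Here $c_j$ and $s_j$ are the sums of the diagrams of
order $j$.

\subsection{Continuation to complex frequencies}

Fix $0<\delta<\pi/2$. By its spectral representation, $s$ is analytic and
bounded by one for $\operatorname{Re}\tau>0$. The remainder in
Eq.~\eqref{eucl} is thus $O(1)$ for $|\arg\tau|\le\pi/2-\delta/4$, and $O(v^q)$
on the positive axis. Hadamard's three-lines theorem in the variable $\ln\tau$
makes it $O(v^{q\delta/2\pi})$ for $|\arg\tau|\le\pi/2-\delta/2$. Since $q$ is
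arbitrary and $s_j=O(v^j)$, Eq.~\eqref{eucl} holds to all orders in this
smaller sector.

In $\hat s(\omega)=\int_0^\infty(e^{i\omega\tau}+e^{-i\omega\tau})s(\tau)d\tau$,
rotate the two contours to $\arg\tau=\pm(\pi/2-\delta/2)$. For
$|\arg\omega|\le\pi/2-\delta$, both exponentials are then at most
$e^{-|\omega\tau|\sin(\delta/2)}$ in modulus. The remainder of $\hat s$ is
therefore $O(v^q/|\omega|)$.

Two integrations by parts in the free measure give
\begin{equation}
P\equiv E_J\av{\cos\phi}-E_J^2\hat s=\frac{K\Pi}{K+\Pi}.
\label{P}
\end{equation}
This holds for the exact functions and, order by order, for the formal series.
Let $\Pi'=\sum_{j\le q}\Pi_j$ and
\begin{equation}
P'=\frac{K\Pi'}{K+\Pi'}=\frac{(1-E_J\hat G)\,\Pi'}{1+\hat G(\Pi'-E_J)}.
\end{equation}
In the sector,
$|\omega^2+\epsilon^2|\ge(|\omega|^2+\epsilon^2)\sin\delta$ for real
$\epsilon$, so $|E_J\hat G|\le1/\sin\delta$. For small $v$ we may expand the
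last denominator in a geometric series. Thus $P'$ equals the formal series of
$P$ through relative order $v^q$, up to $O(E_Jv^{q+1})$.

Fix $m\ge1$ and let $|\omega|\ge v^m$. Then $P-P'=O(E_Jv^{q+1-m})$. By
Eq.~\eqref{Kb}, $E_J/K=O(v^{-2m})$, and hence
$|1-P'/K|=|1+\Pi'/K|^{-1}\ge cv^{2m}$. For $q\ge5m$ and small $v$, a bound of
the same form follows for $|1-P/K|$. Inverting Eq.~\eqref{P}, we find
\begin{equation}
\Pi-\Pi'=\frac{P-P'}{(1-P/K)(1-P'/K)}=O(E_Jv^{q+1-5m}).
\end{equation}
Choosing $q=n+5m$ and restoring the unit of frequency, we obtain the second
result.

\emph{For all integers $n\ge0$, $m\ge1$ and every $\delta>0$ there are $C$ and
$v_*>0$, depending only on $n$, $m$, and $\delta$, with the following property.
For one junction at $T=0$, in any linear environment with $v\le v_*$,}
\begin{equation}
\Big|\Gamma^{(2)}(\omega)-K(\omega)-\sum_{j=0}^n\Pi_j(\omega)\Big|
\le CE_Jv^{n+1}
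\label{all}
\end{equation}
\emph{whenever $|\arg\omega|\le\pi/2-\delta$ and $|\omega|\ge v^mE_J$.}

At these frequencies $\hat\chi$ gives the absorption spectrum convolved with a
Lorentzian, whose relative width can be fixed as small as one likes.

\subsection{Two-loop correction}

Through two loops, the diagrams are the quartic tadpole, the same tadpole with
a corrected line, the sextic tadpole, and the sunset. They give
\begin{align}
\Pi(\omega)/E_J&=\kappa_2-\hat\Theta_3(\omega)+O(v^3),\label{two}\\
\kappa_2&=1-\frac v2+\frac{v^2}{8}-\frac{vE_J}{4}\int G(\tau)^2\,d\tau,\\
\hat\Theta_3(\omega)&=\frac{E_J}{6}\int e^{i\omega\tau}G(\tau)^3\,d\tau ,
\end{align}
where the last integral is continued from real $\omega$. Also,
$\av{\cos\phi}=\kappa_2+O(v^3)$ by Eq.~\eqref{eucl}. The term $\hat\Theta_3$
describes conversion into three quanta. Its real-time kernel is
$\Theta_3(t)=-(E_J/3)\operatorname{Im}G(it)^3$.

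As a check, the isolated junction has $G=ge^{-\Omega|\tau|}$. Then
$\kappa_2=1-g/2$ and $\hat\Theta_3=g^2\Omega^2/[2(\omega^2+9\Omega^2)]$. The
truncated vertex vanishes at the physical frequency
$\Omega[1-g/4-g^2/16+O(g^3)]$, in agreement with the expansion of the Mathieu
eigenvalues \cite{dlmf}.

The two-loop term is also correct in real time. Take $\kappa=\kappa_2$ in
Eq.~\eqref{exact}, so that $\Delta=O(v^3)$, and now use $\Omega$ as the unit of
frequency. Both $\hat\Theta$ and $\hat\Theta_3$ have the form
$\int d\mu(y)/(\omega^2+y)$ with a positive measure on $[0,\infty)$. The mass
is $O(v^2)$ for $\hat\Theta$, by Eqs.~\eqref{schur} and \eqref{tailv}, and it is
$v^2/2$ for $\hat\Theta_3$.

Since $\Omega\ge2E_Jv$, Eq.~\eqref{two} applies for real $\omega\ge1$.
Comparison with Eq.~\eqref{exact} gives $\hat\Theta-\hat\Theta_3=O(v^3)$ there.
By the Stone--Weierstrass theorem, the functions $1/(\omega^2+y)$ with
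$\omega\ge1$ span a dense subspace of $C_0[0,\infty)$. The functions
$\sin(t\sqrt y)/\sqrt y$ with $0\le t\le t_0$ form a compact subset of that
space. Hence $\Theta-\Theta_3=o(v^2)$ uniformly on $[0,t_0]$, and
Eq.~\eqref{exact} yields
\begin{equation}
\chi=\chi_{\kappa_2}+\chi_{\kappa_2}*\Theta_3*\chi_{\kappa_2}+o(v^2)\,\Omega
\label{real2}
\end{equation}
as $v\to0$. This holds uniformly for $0\le\Omega t\le t_0$, for any fixed
$t_0$, and uniformly over all linear environments.

\section{Discussion and conclusions}

We have extended the corrected frequency of Ref.~\cite{fts} from one isolated
junction to any network in any linear environment, with a proved error that
does not grow with the circuit. For one junction at zero temperature, we have
also gone beyond one loop. The two-point vertex is given to all orders in the
phase variance, and the real-time response through two loops.

The closest earlier work is that of Vianello, Bardin, and Salasnich
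\cite{vbs}. They derived one-loop equations for an Ohmic junction at arbitrary
damping and temperature, within a local potential approximation. Their
fluctuation variance at $\phi=0$ is our $v$, so Eq.~\eqref{real} proves their
linearized equation in our range of parameters. Their further weak-damping
simplification replaces $v$ by $g/\sqrt{1-\zeta^2}$. This omits the term
$-2g\zeta/\pi$ of Eq.~\eqref{ohm}, by which weak damping reduces the shift.
References~\cite{vss,hss} refine the one-loop theory of the isolated two-site
junction, and Ref.~\cite{bls} studies thermal corrections.

The one-loop coefficient itself is familiar from the self-consistent harmonic
approximation \cite{fz,leger1} and from black-box quantization
\cite{nigg,minev}. Perturbative self-energies for multiphoton conversion have
been compared with experiment \cite{leger2}. What we add to these methods, and
have not found in the literature, is a proof that they approximate the exact
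response uniformly in the environment and in the presence of phase slips.

On the mathematical side, all-orders expansions are known for eigenvalues at a
fixed number of degrees of freedom \cite{simon2}, and for classical spin models
on regular lattices \cite{bflls,go}. From the latter works we took the idea of
combining integration by parts with Gaussian domination and an infrared
regulator. The present setting differs in that the Gaussian part is arbitrary
and the conclusions concern the quantum response.

Our results have definite limits. They concern linear response in the unbiased
only-phase model, and do not cover large amplitudes or corrections from the
population imbalance. Equation~\eqref{real} resolves the shift only while
$gI(t)\ll1$. Equation~\eqref{all} does not reach the physical frequency axis,
and we do not prove that the exact response has a resonance pole. It also
excludes frequencies smaller than every power of $v$. This exclusion is
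expected to be necessary, since phase slips dominate there on the insulating
side of the Schmid transition \cite{schmid}. An all-orders theorem that is
uniform in the number of junctions remains open.

\begin{thebibliography}{99}

\bibitem{fts} K. Furutani, J. Tempere, and L. Salasnich,
\textit{Quantum effective action for the bosonic Josephson junction},
arXiv:2112.13231.

\bibitem{polo} J. Polo, V. Ahufinger, F. W. J. Hekking, and A. Minguzzi,
Phys. Rev. Lett. \textbf{121}, 090404 (2018).

\bibitem{cl} A. O. Caldeira and A. J. Leggett,
Ann. Phys. (N.Y.) \textbf{149}, 374 (1983).

\bibitem{nigg} S. E. Nigg \textit{et al.},
Phys. Rev. Lett. \textbf{108}, 240502 (2012).

\bibitem{vss} C. Vianello, S. Salvatore, and L. Salasnich,
\textit{Quantum action of the Josephson dynamics}, arXiv:2509.00902.

\bibitem{hss} O. Hideg, S. Salvatore, and L. Salasnich,
\textit{Quantum corrections to the Josephson dynamics: a population-imbalance
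approach}, arXiv:2605.00571.

\bibitem{vbs} C. Vianello, A. Bardin, and L. Salasnich,
\textit{Quantum effective action for dissipative semiclassical dynamics},
arXiv:2605.19643.

\bibitem{schmid} A. Schmid, Phys. Rev. Lett. \textbf{51}, 1506 (1983);
S. A. Bulgadaev, JETP Lett. \textbf{39}, 315 (1984).

\bibitem{fp} J. Fr\"ohlich and Y. M. Park,
Commun. Math. Phys. \textbf{59}, 235 (1978).

\bibitem{mmp} A. Messager, S. Miracle-Sol\'e, and C. Pfister,
Commun. Math. Phys. \textbf{58}, 19 (1978).

\bibitem{davies} E. B. Davies, Am. J. Math. \textbf{109}, 319 (1987).

\bibitem{simon} B. Simon, \textit{Trace Ideals and Their Applications},
2nd ed. (American Mathematical Society, Providence, 2005), Chap.~1.

\bibitem{mori} H. Mori, Prog. Theor. Phys. \textbf{33}, 423 (1965).

\bibitem{dls} F. J. Dyson, E. H. Lieb, and B. Simon,
J. Stat. Phys. \textbf{18}, 335 (1978).

\bibitem{bflls} J. Bricmont, J.-R. Fontaine, J. L. Lebowitz, E. H. Lieb, and
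T. Spencer, Commun. Math. Phys. \textbf{78}, 545 (1981).

\bibitem{dlmf} \textit{NIST Digital Library of Mathematical Functions},
Eq.~(28.8.1).

\bibitem{bls} A. Bardin, F. Lorenzi, and L. Salasnich,
\textit{Bosonic Josephson junction dynamics: interplay between quantum and
thermal fluctuations}, arXiv:2604.27809.

\bibitem{fz} M. P. A. Fisher and W. Zwerger,
Phys. Rev. B \textbf{32}, 6190 (1985).

\bibitem{leger1} S. L\'eger \textit{et al.},
\textit{Observation of quantum many-body effects due to zero point fluctuations
in superconducting circuits}, arXiv:1910.08340.

\bibitem{minev} Z. K. Minev \textit{et al.},
\textit{Energy-participation quantization of Josephson circuits},
arXiv:2010.00620.

\bibitem{leger2} S. L\'eger \textit{et al.},
\textit{Revealing the finite-frequency response of a bosonic quantum impurity},
arXiv:2208.03053.

\bibitem{simon2} B. Simon,
Ann. Inst. Henri Poincar\'e A \textbf{38}, 295 (1983).

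\bibitem{go} A. Giuliani and S. Ott,
Probab. Math. Phys. \textbf{6}, 439 (2025).

\end{thebibliography}
\end{document}
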